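\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\ver}{\mathbf{v}}
\newcommand{\VVi}{\mathbf{V}_{\mathbf{i}}}
\newcommand{\VVb}{\mathbf{V}_{\mathbf{b}}}

\theoremstyle{plain}
\newtheorem{defi}{Definition}[section]
\newtheorem{teo}[defi]{Theorem}
\newtheorem{lema}[defi]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[defi]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Comparison on a network]{An elementary proof of comparison for degenerate
elliptic PDEs on a network}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider degenerate elliptic equations on a finite network, coupled through
nonlinear Kirchhoff conditions and complemented by Dirichlet conditions. Barles, Ley
and Topp proved that semicontinuous viscosity sub and supersolutions of such problems
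can be compared. We give a short proof of their theorem, under the same assumptions,
which starts from the definition of viscosity solutions and needs no other result of
the theory, not even the doubling of variables. A single lemma on an interval, proved
with three explicit barriers, takes care of the junctions, of the boundary vertices and
of the points inside the edges.
\end{abstract}

\maketitle

\section{Introduction.}

A network is a finite union of segments, the edges, glued at their endpoints, the
vertices. An elliptic problem on a network consists of one equation per edge and one
condition per vertex. The equations on two adjacent edges need not be related in any
way: one may be uniformly elliptic while the other is of first order.

We mostly work on a \emph{junction}, where $N$ edges $E_1,\dots,E_N$ link a point $O$
to boundary vertices $\ver_1,\dots,\ver_N$. General networks require no further
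argument, see Section~\ref{sec:network}. Parametrizing each edge by the distance to
$O$, the problem reads
\begin{equation}\label{pb}
\left\{\begin{array}{ll}
\lambda u-a_i(x)u_{xx}+H_i(x,u_x)=0, & x\in E_i,\ 1\le i\le N,\\[1mm]
F(u(O),u_{x_1}(O),\dots,u_{x_N}(O))=0, &\\[1mm]
u(\ver_i)=h_i, & 1\le i\le N.
\end{array}\right.
\end{equation}
Here $\lambda>0$, the diffusions $a_i\ge0$ may vanish anywhere, and the $H_i$ need not
be convex. The model for $F$ is the Kirchhoff law $-\sum_i u_{x_i}(O)=B$. Both vertex
conditions are understood in the viscosity sense.

The first-order theory grew out of optimal control, with the works of Achdou, Camilli,
Cutr\`i and Tchou~\cite{acct13} and of Imbert, Monneau and Zidani~\cite{imz13}, followed
by the flux-limited solutions of Imbert and Monneau~\cite{im17}. Kirchhoff conditions
for nonconvex Hamiltonians were treated by Lions and Souganidis~\cite{ls16,ls17}. The
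book of Barles and Chasseigne~\cite{bc24} presents both approaches. For second-order
equations, we refer to~\cite{cms13} and to Ohavi~\cite{ohavi25} when all the diffusions
are positive at $O$, and to Imbert and Nguyen~\cite{in17} when they all vanish there.

The general case, where the two behaviors coexist, is due to Barles, Ley and
Topp~\cite[Theorem~4.1]{blt25}, and theirs is the only proof we know of. They exclude a
positive maximum of the difference between a subsolution and a supersolution by three
different methods. Inside an edge, they use the doubling of variables of~\cite{cil92}.
At a boundary vertex, they adapt a comparison proof for state constraints. At $O$, they
reduce the junction condition to a first-order one, bound the slopes of the
subsolution, and extend the Lions--Souganidis analysis of the Dini derivatives. On the
nondegenerate edges, they then prove differentiability at $O$ and apply the Hopf Lemma
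to the difference.

The purpose of this article is to replace all these steps by one elementary statement,
Lemma~\ref{lem:key}. The idea is as follows. Suppose that, on an interval $[0,\ell]$,
the difference $u-v$ between a subsolution and a supersolution has a positive maximum
at $0$. We do not study the behavior of $u$ and $v$ as $x\to0$. Instead, we fix
\emph{one} small $r>0$ and a slope $p_0$ such that
\[
u(r)-u(0)\le p_0r\le v(r)-v(0).
\]
There is no bound on $p_0$, but semicontinuity alone allows us to take $r|p_0|$ small,
and this is exactly what is needed to freeze the coefficients on $[0,r]$. We then write
down barriers for $u$ and $v$ on $[0,r]$: parabolas if the diffusion is positive at
$0$, an exponential profile and a line if it vanishes. Unless $u$ or $v$ jumps at $0$,
these barriers touch $u$ from above and $v$ from below at $0$, with slopes $p<q$, and
both violate the equation there. They therefore activate the vertex condition, whatever
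it is, and the contradiction follows in a few lines.

Several ingredients have antecedents. In the degenerate case, we select a slope at
which the equation holds for a value between $v(0)$ and $u(0)$. This comes from the
Lions--Souganidis argument, as used in~\cite[Section~4]{blt25}. Lowering the slope of a
test-function as long as the equation is violated is the idea behind the critical
slopes of~\cite{im17}, see also Guerand~\cite{guerand16}. Barriers prescribed at both
ends of a short interval, so as to force the contact at the vertex, are used
in~\cite{ohavi25}; there they solve auxiliary ODEs, and uniform ellipticity near $O$ is
required. Test-functions built around a maximum point are also proposed
in~\cite{ohavi26} as a substitute for the doubling of variables in domains of $\R^n$.
Our contribution is the choice of $p_0$ and of explicit barriers which cover every type
of degeneracy, with no a priori information on $u$ and $v$. None of the results quoted
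above is used in the proof.

Section~\ref{sec:setting} lists the assumptions. Section~\ref{sec:visco} recalls the
notion of solution and the principle of barriers. The comparison theorem is stated and
proved in Section~\ref{sec:comp}, and Section~\ref{sec:ext} deals with general networks
and weaker assumptions.

\section{The equation on a junction and the assumptions.}\label{sec:setting}

\subsection{Junction and function spaces.}
Let $O$ be the origin of $\R^d$ and $\VVb=\{\ver_1,\dots,\ver_N\}\subset\R^d\setminus\{O\}$.
The edges $E_i=\{t\ver_i:0<t<1\}$ are pairwise disjoint, and $\Gamma=\bigcup_i\bar E_i$.
We identify $\bar E_i$ with $[0,|\ver_i|]$ through $x\mapsto|x|$, and $u_{x_i}$ is the
derivative of $u$ along $\bar E_i$ in this variable.

The sets $USC(\Gamma)$ and $LSC(\Gamma)$ consist of the real-valued upper and lower
semicontinuous functions on $\Gamma$. A function belongs to $C^2(\Gamma)$ if it is
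continuous on $\Gamma$ and of class $C^2$ on each $\bar E_i$.

\subsection{Hamiltonians and diffusions.}
There are constants $C_H,C_a>0$ such that, for all $i$, $x,y\in\bar E_i$ and $p,q\in\R$,
\begin{equation}\label{Ham}
\begin{array}{ll}
(i) & |H_i(x,p)-H_i(y,p)|\le C_H(1+|p|)|x-y|,\\[1mm]
(ii) & |H_i(x,p)-H_i(x,q)|\le C_H|p-q|,
\end{array}
\end{equation}
\begin{equation}\label{diff}
a_i=\sigma_i^2,\qquad |\sigma_i(x)-\sigma_i(y)|\le C_a|x-y|.
\end{equation}
At an endpoint of $E_i$ where the diffusion vanishes, we ask for coercivity:
\begin{equation}\label{coer}
\begin{array}{c}
\text{if $\ver\in\{O,\ver_i\}$ and $a_i(\ver)=0$, then}\\[1mm]
H_i(\ver,p)\ge C_H^{-1}|p|-C_H\quad\text{for all $p\in\R$.}
\end{array}
\end{equation}

\subsection{Kirchhoff condition.}
The continuous function $F:\R\times\R^N\to\R$ satisfies
\begin{equation}\label{kirch}
\begin{array}{ll}
(i) & \text{if $\alpha\ge\beta$ and $p_i\le q_i$ for all $i$, then
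$F(\alpha,\mathbf p)\ge F(\beta,\mathbf q)$,}\\
 & \text{with strict inequality if $\mathbf p\ne\mathbf q$;}\\[1mm]
(ii) & \text{for each $i$, $F(\alpha,\mathbf p)\to+\infty$ as $p_i\to-\infty$,}\\
 & \text{the other variables being fixed.}
\end{array}
\end{equation}

\subsection{The standing assumptions.}
Throughout, $\lambda>0$, $h_i\in\R$, and \eqref{Ham}--\eqref{kirch} hold. These are the
hypotheses of~\cite[Theorem~4.1]{blt25}, except that the inequality in~\eqref{coer} is
required there on the whole edge if $\ver=O$, and near $\ver_i$ if $\ver=\ver_i$.

\section{Viscosity solutions and barriers on a branch.}\label{sec:visco}

For a function $\varphi$ of class $C^2$ on $\bar E_i$, we write
\[
G_i[\varphi](x):=\lambda\varphi(x)-a_i(x)\varphi_{x_ix_i}(x)+H_i(x,\varphi_{x_i}(x)).
\]
We say that $\varphi$ \emph{touches $u$ from above at $x$} if $\varphi(x)=u(x)$ and
$\varphi\ge u$ near $x$. Touching from below is defined by the reverse inequality. The
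notion of solution is that of~\cite[Definition~3.1]{blt25}, with the test-functions
normalized by adding a constant.

\begin{defi}\label{def:visco}
A function $u\in USC(\Gamma)$ is a subsolution of~\eqref{pb} if, whenever
$\varphi\in C^2(\Gamma)$ touches $u$ from above at $x$,
\[
\begin{array}{ll}
G_i[\varphi](x)\le0 & \text{if }x\in E_i,\\[1mm]
\min\big\{\min_i G_i[\varphi](O),\,
F(u(O),\varphi_{x_1}(O),\dots,\varphi_{x_N}(O))\big\}\le0 & \text{if }x=O,\\[1mm]
\min\big\{G_i[\varphi](\ver_i),\,u(\ver_i)-h_i\big\}\le0 & \text{if }x=\ver_i.
\end{array}
\]
Supersolutions $v\in LSC(\Gamma)$ are defined in the same way, with test-functions
touching from below, $\max$ instead of $\min$, and $\ge$ instead of $\le$.
\end{defi}

Using a cut-off, it is enough to have $\varphi$ defined near $x$.

A \emph{branch} at $x_0\in\Gamma$ is a closed segment of some $\bar E_i$ which starts
from $x_0$ and contains no vertex except possibly $x_0$. Up to shortening, there are
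$N$ branches at $O$, one at each $\ver_i$, and two at any other point. We parametrize a
branch by the distance to $x_0$, and so identify it with an interval $[0,\ell]$. The
equation becomes
\begin{equation}\label{eq:branch}
G[u]:=\lambda u-a(x)u''+H(x,u')=0\quad\text{in }(0,\ell),
\end{equation}
where $a(x)=a_i(x_0\pm x)$ and $H(x,p)=H_i(x_0\pm x,\pm p)$, the sign depending on the
orientation of the branch. Conditions~\eqref{Ham}--\eqref{coer} are insensitive to this
sign.

A vertex condition only has to hold for the test-functions which violate the equation.
We give a name to the slopes of these test-functions.

\begin{defi}\label{def:PQ}
For $u,v:[0,\ell]\to\R$, and with $\varphi$ ranging over $C^2(\R)$, we set
\begin{align*}
P(u)&:=\{\varphi'(0):\ \varphi\text{ touches $u$ from above at $0$ and }G[\varphi](0)>0\},\\
Q(v)&:=\{\varphi'(0):\ \varphi\text{ touches $v$ from below at $0$ and }G[\varphi](0)<0\}.
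\end{align*}
\end{defi}

\begin{lema}[Barriers]\label{lem:barrier}
Let $0<\rho\le\ell$ and $\varphi\in C^2(\R)$.
\begin{itemize}
\item[(i)] Let $u\in USC([0,\ell])$ be a subsolution of~\eqref{eq:branch}. If
$\varphi(0)=u(0)$, $\varphi(\rho)\ge u(\rho)$ and $G[\varphi]>0$ on $[0,\rho]$, then
$u\le\varphi$ on $[0,\rho]$ and $\varphi'(0)\in P(u)$.
\item[(ii)] Let $v\in LSC([0,\ell])$ be a supersolution of~\eqref{eq:branch}. If
$\varphi(0)=v(0)$, $\varphi(\rho)\le v(\rho)$ and $G[\varphi]<0$ on $[0,\rho]$, then
$v\ge\varphi$ on $[0,\rho]$ and $\varphi'(0)\in Q(v)$.
\end{itemize}
\end{lema}

\begin{proof}
If $c=\max_{[0,\rho]}(u-\varphi)$ were positive, $\varphi+c$ would touch $u$ from above
at some $x\in(0,\rho)$, and we would have $0\ge G[\varphi](x)+\lambda c>0$. This
proves~(i), and (ii) is symmetric.
\end{proof}

\section{Comparison for the Kirchhoff problem on a junction.}\label{sec:comp}

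\begin{teo}[Barles, Ley and Topp]\label{teo:comp}
Assume~\eqref{Ham}--\eqref{kirch}. Let $u\in USC(\Gamma)$ be a subsolution and
$v\in LSC(\Gamma)$ a supersolution of~\eqref{pb}. Define $\tilde u=u$ on
$\Gamma\setminus\VVb$ and
\[
\tilde u(\ver_i)=\limsup_{x\to\ver_i,\ x\in E_i}u(x),\qquad 1\le i\le N.
\]
Then $\tilde u\le v$ on $\Gamma$. In particular, $u\le v$ on $\Gamma\setminus\VVb$.
\end{teo}

\begin{rema}\label{rem:tilde}
One cannot replace $\tilde u$ by $u$ on $\VVb$. Take $a_i=0$, $H_i=|p|$, $h_i=1$ and
$F=-\sum_ip_i$. Then the indicator function of $\VVb$ is a subsolution, while $v=0$ is
a supersolution.
\end{rema}

Suppose that the conclusion of the theorem fails. The function
$\tilde u-v:\Gamma\to[-\infty,+\infty)$ is upper semicontinuous, so it has a positive
maximum at some $x_0\in\Gamma$. On every branch at $x_0$, the pair $(\tilde u,v)$ then
satisfies the hypotheses of the following lemma, in which no coercivity is assumed.

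\begin{lema}\label{lem:key}
Let $H$ and $a$ satisfy~\eqref{Ham} and~\eqref{diff} on $[0,\ell]$. Let
$u\in USC([0,\ell])$ be a subsolution and $v\in LSC([0,\ell])$ a supersolution
of~\eqref{eq:branch}, with $\max_{[0,\ell]}(u-v)=u(0)-v(0)>0$. Set
\[
m:=\frac{u(0)+v(0)}2,\qquad g(p):=\lambda m+H(0,p).
\]
Then at least one of the following holds.
\begin{itemize}
\item[(A)] There exist $p\in P(u)$ and $q\in Q(v)$ with $p<q$.
\item[(B)] $a(0)=0$ and $\limsup_{x\to0^+}u(x)<u(0)$. Moreover, $g(p)>0$ and
$p\in P(u)$ for all sufficiently negative $p$.
\item[(C)] $a(0)=0$ and $\liminf_{x\to0^+}v(x)>v(0)$. Moreover, $g(q)<0$ and
$q\in Q(v)$ for all sufficiently large $q$.
\end{itemize}
\end{lema}

\begin{proof}
Let $\mu:=\lambda(u(0)-v(0))/2>0$. For any $\phi\in C^2(\R)$,
\begin{equation}\label{margin}
G[u(0)+\phi]=G[m+\phi]+\mu,\qquad G[v(0)+\phi]=G[m+\phi]-\mu.
\end{equation}
We use a small parameter $\theta\in(0,1)$, and write $O(\theta)$ for any quantity
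bounded in absolute value by $C\theta$, where $C$ depends only on $\lambda$, $\mu$,
$C_H$, $C_a$, $a(0)$ and $|g(0)|$. We fix $\theta$ so small that the $O(\theta)$ terms
in~\eqref{est1}, \eqref{est2} and~\eqref{est3} below are less than $\mu/2$ in absolute
value.

By semicontinuity, there is $0<r<\min(\theta,\ell)$ such that
\begin{equation}\label{semi}
u-u(0)\le\theta\quad\text{and}\quad v-v(0)\ge-\theta\quad\text{on }[0,r].
\end{equation}
The interval $[u(r)-u(0),\,v(r)-v(0)]$ is nonempty, because $0$ is a maximum point of
$u-v$, and it meets $[-\theta,\theta]$ by~\eqref{semi}. Hence there is $p_0\in\R$ with
\begin{equation}\label{chord}
u(r)-u(0)\le p_0r\le v(r)-v(0),\qquad r|p_0|\le\theta.
\end{equation}
Finally, by~\eqref{Ham}-(i), any $\phi\in C^2(\R)$ satisfies
\begin{equation}\label{freeze}
\big|G[m+\phi]+a\phi''-g(\phi')\big|\le\lambda|\phi|+C_H(\theta+x|\phi'|)
\quad\text{on }[0,r].
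\end{equation}

\smallskip\noindent
\textsl{Case 1. $a(0)>0$.}
Consider the two parabolas
\[
\phi_\pm(x):=p_0x+\frac{X_\pm}2\,x(x-r),\qquad
X_\pm:=\frac{g(p_0)\pm\mu/2}{a(0)}.
\]
Since $|g(p_0)|\le|g(0)|+C_H|p_0|$, we have $rX_\pm=O(\theta)$. It follows that, on
$[0,r]$, the quantities $\phi_\pm'-p_0$, $\phi_\pm$, $x\phi_\pm'$ and
$(a(x)-a(0))X_\pm$ are all $O(\theta)$. As $g$ is Lipschitz continuous,
\eqref{freeze} gives
\begin{equation}\label{est1}
G[m+\phi_\pm]=g(p_0)-a(0)X_\pm+O(\theta)=\mp\frac\mu2+O(\theta)\quad\text{on }[0,r].
\end{equation}
Moreover, $\phi_\pm(0)=0$ and $\phi_\pm(r)=p_0r$. By~\eqref{margin}
and~\eqref{chord}, Lemma~\ref{lem:barrier} applies on $[0,r]$ to $u(0)+\phi_+$ and to
$v(0)+\phi_-$. Thus $p_0-rX_+/2\in P(u)$ and $p_0-rX_-/2\in Q(v)$. Since $X_+>X_-$,
(A) holds.

\smallskip\noindent
\textsl{Case 2. $a(0)=0$.}
By~\eqref{diff}, we now have $a(x)\le C_a^2x^2$.

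We may assume that $g(p_0)\ge0$. Indeed, replacing $(u,v,H(x,p),p_0)$ by
$(-v,-u,-H(x,-p),-p_0)$ preserves the hypotheses, as well as~\eqref{semi}
and~\eqref{chord}. It turns $g(p)$ into $-g(-p)$ and $(P(u),Q(v))$ into
$(-Q(v),-P(u))$, so it preserves (A) and exchanges (B) with (C).

Let $s$ be the largest zero of $g$ in $(-\infty,p_0]$, with $s=-\infty$ if there is
none, and let $\e:=\mu/(2C_H)$. As $g\ge0$ between $s$ and $p_0$,
\eqref{Ham}-(ii) shows that $g\ge-\mu/2$ between $s-\e$ and $p_0+\e$. Given any real
number $p$ with $s-\e\le p\le p_0$, we set
\[
\phi(x):=(p_0+\e)x-\e r\,(1-e^{-kx}),\qquad k:=\frac{p_0+\e-p}{\e r}>0.
\]
Then $\phi(0)=0$, $\phi(r)\ge p_0r$, $\phi'(0)=p$, and $p\le\phi'\le p_0+\e$ on
$[0,r]$. Because $te^{-t}\le1$ and $t^2e^{-t}\le1$ for $t\ge0$, each of $|\phi|$,
$x|\phi'|$ and $x^2|\phi''|$ is at most $r|p_0|+2\e r=O(\theta)$ on $[0,r]$,
\emph{whatever the value of $k$}. Therefore, by~\eqref{freeze},
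\begin{equation}\label{est2}
G[m+\phi]=g(\phi')+O(\theta)>-\mu\quad\text{on }[0,r].
\end{equation}
By~\eqref{margin}, \eqref{chord} and Lemma~\ref{lem:barrier}, we get $p\in P(u)$ and
$u\le u(0)+\phi$ on $[0,r]$.

If $s=-\infty$, then $g(p)>0$ and $p\in P(u)$ for all $p\le p_0$. Letting
$p\to-\infty$, that is $k\to+\infty$, we also obtain
$u(x)\le u(0)+(p_0+\e)x-\e r$ for $0<x\le r$. Hence (B) holds.

If $s$ is finite, then $s-\e\in P(u)$, and (A) will follow once we show that
$s\in Q(v)$. Note that $sr\le p_0r\le\theta$. Put $\rho:=r$ if $sr\ge-\theta$, and
$\rho:=\theta/|s|<r$ otherwise. In both cases $|s|\rho\le\theta$ and
$s\rho\le v(\rho)-v(0)$, by~\eqref{chord} in the first case and by~\eqref{semi} in the
second. Since $g(s)=0$, \eqref{freeze} gives
\begin{equation}\label{est3}
G[m+sx]=O(\theta)<\mu\quad\text{on }[0,\rho].
\end{equation}
So Lemma~\ref{lem:barrier} applies on $[0,\rho]$ to the line $v(0)+sx$, and
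$s\in Q(v)$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{teo:comp}]
We apply Lemma~\ref{lem:key} to $(\tilde u,v)$ on each branch at the maximum point
$x_0$. If $x_0$ is a vertex, then (C) never occurs, since $a(0)=0$ implies
$g(q)\to+\infty$ as $q\to+\infty$ by~\eqref{coer}. If $x_0\notin\VVb$, then
$\tilde u=u$ on the branches.

\smallskip\noindent
\textsl{Case 1. $x_0=O$.}
Let $P_i$ and $Q_i$ be the sets of Definition~\ref{def:PQ} on the $i$-th branch. Given
$\mathbf p\in\prod_iP_i$, the $N$ corresponding test-functions all take the value
$u(O)$ at $O$. Together they form a function $\varphi$ which touches $u$ from above at
$O$ and satisfies $G_i[\varphi](O)>0$ for all $i$. Definition~\ref{def:visco}, and the
same argument for $v$, yield
\begin{equation}\label{activ}
F(u(O),\mathbf p)\le0\ \text{ for }\mathbf p\in\prod_iP_i,\qquad
F(v(O),\mathbf q)\ge0\ \text{ for }\mathbf q\in\prod_iQ_i.
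\end{equation}
Every branch satisfies (A) or (B), so no $P_i$ is empty. If (B) held on the $j$-th
branch, we could let $p_j\to-\infty$ in~\eqref{activ}, against~\eqref{kirch}-(ii).
Hence (A) holds on every branch, and we can take $p_i<q_i$ for all $i$
in~\eqref{activ}. As $u(O)>v(O)$, this contradicts~\eqref{kirch}-(i).

\smallskip\noindent
\textsl{Case 2. $x_0=\ver_i$.}
The definition of $\tilde u$ rules out (B), so (A) holds. In particular, some $\varphi$
touches $\tilde u$ from above at $\ver_i$ with $G_i[\varphi](\ver_i)>0$. The number
$c=u(\ver_i)-\tilde u(\ver_i)$ is nonnegative, so $\varphi+c$ touches $u$ from above at
$\ver_i$ and $G_i[\varphi+c](\ver_i)>0$. Definition~\ref{def:visco} gives
$u(\ver_i)\le h_i$. Likewise, $Q(v)\ne\emptyset$ gives $v(\ver_i)\ge h_i$. Thus
$\tilde u(\ver_i)\le u(\ver_i)\le h_i\le v(\ver_i)$, a contradiction.

\smallskip\noindent
\textsl{Case 3. $x_0\in E_i$.}
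We label by $+$ and $-$ the objects attached to the two branches $t\mapsto x_0\pm t$.
We claim that
\begin{equation}\label{inner}
p_++p_-\ge0\ \text{ for }p_\pm\in P_\pm,\qquad
q_++q_-\le0\ \text{ for }q_\pm\in Q_\pm.
\end{equation}
Indeed, let $\varphi\in C^2(\R)$ be a test-function associated with $p_+$, and suppose
that $p_-<-p_+$. For small $t>0$, we have
\[
u(x_0-t)\le u(x_0)+p_-t+o(t),\qquad \varphi(-t)=u(x_0)-p_+t+o(t),
\]
so $u(x_0-t)\le\varphi(-t)$. Hence $\varphi(\cdot-x_0)$ touches $u$ from above at $x_0$
on both sides, while violating the equation at $x_0$. This is impossible. The
inequality for $q_\pm$ is proved in the same way.

By~\eqref{inner}, (A) cannot hold on both branches. If (B) holds on one branch,
\eqref{inner} forces $P=\emptyset$ on the other, which must then satisfy (C).
Similarly, (C) on one branch forces (B) on the other. So one branch satisfies (B) and
the other satisfies (C). But $g_-(q)=g_+(-q)$, and the signs of $g_\pm$ prescribed by
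(B) and (C) are incompatible. This last contradiction completes the proof.
\end{proof}

\section{Extensions.}\label{sec:ext}

\subsection{General networks.}\label{sec:network}
Let now $\Gamma$ be a finite union of closed segments $\bar E$ which meet only at their
endpoints. A vertex belongs to $\VVb$ if it is the endpoint of exactly one edge, and to
$\VVi$ otherwise. For $\ver\in\VVi$, we denote by $\partial u(\ver)$ the vector of the
derivatives of $u$ along the branches at $\ver$, each one parametrized by the distance
to $\ver$. We consider
\begin{equation}\label{pbnet}
\left\{\begin{array}{ll}
\lambda u-a_E(x)u_{xx}+H_E(x,u_x)=0 & \text{on each edge }E,\\[1mm]
F^\ver(u(\ver),\partial u(\ver))=0 & \text{for }\ver\in\VVi,\\[1mm]
u(\ver)=h_\ver & \text{for }\ver\in\VVb.
\end{array}\right.
\end{equation}
Definition~\ref{def:visco} is applied at each vertex with the edges incident to it, and
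$\tilde u$ is defined on $\VVb$ as before. We recover the comparison result
of~\cite[Section~5.4]{blt25}.

\begin{teo}\label{teo:net}
Let $\lambda>0$. Assume that each pair $(H_E,a_E)$ satisfies~\eqref{Ham}, \eqref{diff},
and~\eqref{coer} at both endpoints of $E$, and that each $F^\ver$
satisfies~\eqref{kirch}. If $u\in USC(\Gamma)$ is a subsolution and $v\in LSC(\Gamma)$
a supersolution of~\eqref{pbnet}, then $\tilde u\le v$ on $\Gamma$.
\end{teo}

\begin{proof}
The proof of Theorem~\ref{teo:comp} involves only the branches at one maximum point
$x_0$ of $\tilde u-v$, and this point need not be unique. Its three cases apply without
change when $x_0\in\VVi$, when $x_0\in\VVb$ and when $x_0$ lies inside an edge,
respectively.
\end{proof}

\subsection{Weaker assumptions.}
Coercivity was used only to exclude (C) at the vertices. Theorems~\ref{teo:comp}
and~\ref{teo:net} therefore remain true if~\eqref{coer} is replaced by a one-sided
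condition: on each branch at a vertex, in the notation of~\eqref{eq:branch},
\[
a(0)>0\qquad\text{or}\qquad\limsup_{q\to+\infty}H(0,q)=+\infty.
\]
Similarly, the continuity of $F$ played no role, and~\eqref{kirch}-(i) was needed only
in the form $F(\alpha,\mathbf p)>F(\beta,\mathbf q)$ when $\alpha>\beta$ and $p_i<q_i$
for all $i$.

\end{document}
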